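# A short proof of Nyman's theorem on points of quantum projectivizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nyman proved that the functor of truncated point modules over a bimodule algebra $T(\mathcal E)/\mathcal I$ is represented by the intersection of a bimodule Segre variety with $\mathbb P(\mathcal E^{\otimes n}/\mathcal I_n)$. We give a short, self-contained proof. The associativity of the bimodule tensor product, the action on a point module and the Segre embedding are all expressed through one evaluation map. The proof uses no descent, no indexed categories, and no noetherian or coherence hypothesis.

## 1. Introduction

### 1.1. The theorem

Fix a base scheme $S$. Below, *scheme* means separated $S$-scheme, products are over $S$, and *sheaf* means quasi-coherent sheaf. We write $\otimes$ for the ordinary tensor product and $*$ for the bimodule tensor product. Thus, for $\mathcal F$ on $X_0\times X_1$ and $\mathcal G$ on $X_1\times X_2$,
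$$\mathcal F*\mathcal G=\mathrm{pr}_{02*}(\mathrm{pr}_{01}^*\mathcal F\otimes \mathrm{pr}_{12}^*\mathcal G).$$
Its associativity and unit isomorphisms are constructed in §2.

Let $X$ be a scheme and let $\mathcal E$ be a sheaf on $X\times X$. We assume:

**(H)** $\mathcal E$ is the direct image of a sheaf on a closed subscheme $W\subset X\times X$ whose two projections to $X$ are affine.

Let $T=\bigoplus_{d\ge0}T_d$ be the tensor algebra, with $T_0=\mathcal O_\Delta$ and $T_d=\mathcal E*\cdots*\mathcal E$ ($d$ factors). Let $\mathcal I\subset T$ be any graded two-sided ideal.

For a morphism $x:U\to X$ and a line bundle $L$ on $U$, put
$$\langle x,L\rangle=(\mathrm{id}_U,x)_*L,$$
a sheaf on $U\times X$. A *family* over $U$, of truncated $T/\mathcal I$-point modules of length $n+1$, consists of sheaves $M_0,\dots,M_n$ on $U\times X$ and maps
$$\mu_{ij}:M_i*T_{j-i}\to M_j\qquad(0\le i\le j\le n)$$
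satisfying the following conditions.

* **(F1)** $M_i\cong\langle x_i,L_i\rangle$ for some $x_i$ and $L_i$, with $L_0\cong\mathcal O_U$.
* **(F2)** The $\mu_{ij}$ form a right action: $\mu_{ii}$ is the unit isomorphism, and $\mu_{ik}=\mu_{jk}\circ(\mu_{ij}*1)$.
* **(F3)** Each $\mu_{i-1,i}$ is surjective.
* **(F4)** Each composite $M_i*\mathcal I_{j-i}\to M_i*T_{j-i}\to M_j$ is zero.

Let $\Gamma_n(U)$ be the set of isomorphism classes of families. A morphism $f:V\to U$ acts by pullback along $f\times\mathrm{id}_X$. That this defines a functor will be part of the proof. Put
$$P_n=\mathbb P(\mathcal E)\times_X\cdots\times_X\mathbb P(\mathcal E)\qquad(n\text{ factors}),$$
where the second projection of each factor to $X$ is matched with the first projection of the next.

> **Theorem.** Assume (H), and let $n\ge1$. The bimodule Segre map $s:P_n\to\mathbb P(T_n)$ is a closed immersion, and $\Gamma_n$ is represented by
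> $$P_n\times_{\mathbb P(T_n)}\mathbb P(T_n/\mathcal I_n).$$

The map $s$ is constructed in §4.

### 1.2. Previous work

Artin, Tate and Van den Bergh proved the case $S=X=\operatorname{Spec}k$, with $\mathcal E$ finite-dimensional [ATV, Proposition 3.9].

Nyman proved the theorem for $S$ affine noetherian, $X$ noetherian, $\mathcal E$ a coherent bimodule, and affine noetherian test schemes $U$. This is Theorem 7.1, the main result of his 142-page memoir [N]. In §6 we check that our definitions agree with his and that his hypotheses imply (H).

Van den Bergh gave a direct proof that $\mathbb P(\mathcal E)$ represents the point functor of a noncommutative $\mathbb P^1$-bundle [V2, Theorem 5.5.1]. For the general theorem he refers to Nyman. I know of no other proof of the general theorem.

### 1.3. What is new

The contribution is the proof, which also removes the finiteness hypotheses. It replaces the parts of [N] as follows.

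| In [N] | Here |
|---|---|
| Squares and indexed categories, to base-change the algebra (Ch. 2, §3.3) | Not needed: the algebra stays on $X\times X$ |
| Faithfully flat descent, to reduce to free families (Ch. 4) | Not needed: the $L_i$ are arbitrary throughout |
| A right adjoint built from $\mathcal Hom$ and $(-)^!$, and its base change (Ch. 5) | Restriction to a graph (Lemma 3(a), (c)) |
| Compatibilities of the Segre map (§§6.3–6.5) | Formula (3) |
| Comparison of kernels, using finite generation (Ch. 7) | A four-line identity of maps (Lemma 3(b)) |

Several ingredients are known, and we prove them where they are used. The associativity isomorphism is Van den Bergh's [V1, Proposition 2.5]. Lemma 3(a) is a form of [V2, Lemma 4.4.1] and of results in [N, Ch. 5]. The formula for $s$, and the factorization showing that it is a closed immersion, are Nyman's. The overall plan is the multilinearization of [ATV]. Regarding a family as a bimodule is customary over a field; see for example [RS].

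### 1.4. Standard facts

Besides elementary properties of affine morphisms, the proof uses two results.

* **Points of $\mathbb P$** [EGA, §4.2]. Let $\mathcal A$ be a sheaf on $Y$. Morphisms $U\to\mathbb P(\mathcal A)$ correspond, naturally in $U$, to morphisms $y:U\to Y$ together with a surjection $y^*\mathcal A\to N$ onto a line bundle, up to isomorphism of $N$. Such a point lies in the closed subscheme $\mathbb P(\mathcal A/\mathcal J)$ exactly when $y^*\mathcal J\to N$ is zero.
* **The ordinary Segre map** [EGA, 4.3.3]. Tensoring quotients defines a closed immersion $\mathbb P(\mathcal A)\times_Y\mathbb P(\mathcal A')\to\mathbb P(\mathcal A\otimes\mathcal A')$.

As usual, we suppress the canonical isomorphisms for iterated pullbacks and ordinary tensor products.

## 2. The evaluation map

Given $f:Y\to Z$, call a sheaf $\mathcal A$ on $Y$ *affine over $Z$* if $\mathcal A\cong g_*\mathcal A_0$ for some morphism $g:Y_0\to Y$ with $fg$ affine and some sheaf $\mathcal A_0$ on $Y_0$. Since $f$ is separated, $g$ is then affine too.

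**Lemma 1.** *Let $\mathcal A$ be affine over $Z$.*

*(a) The direct image $f_*\mathcal A$ is quasi-coherent, and the counit $\varepsilon:f^*f_*\mathcal A\to\mathcal A$ is surjective.*

*(b) Let $h:Z'\to Z$ be any morphism, and let $Y'=Y\times_ZZ'$, with projections $h':Y'\to Y$ and $f':Y'\to Z'$. For every sheaf $\mathcal N$ on $Y'$, the sheaf $h'^*\mathcal A\otimes\mathcal N$ is affine over $Z'$. For every sheaf $\mathcal K$ on $Z'$, the map*
$$h^*f_*\mathcal A\otimes\mathcal K\longrightarrow f'_*(h'^*\mathcal A\otimes f'^*\mathcal K)\tag{1}$$
*adjoint to $h'^*\varepsilon\otimes1$ is an isomorphism.*

*Proof.* (a) The sheaf $f_*\mathcal A=(fg)_*\mathcal A_0$ is quasi-coherent because $fg$ is affine. For surjectivity we may assume that $Z$, and hence $Y_0$, is affine. If $V\subset Y$ is an affine open set, then $g^{-1}V\to Y_0\times_ZV$ is a closed immersion, because $f$ is separated. Hence
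$$\mathcal A_0(Y_0)\otimes_{\mathcal O(Z)}\mathcal O(V)\to\mathcal A_0(g^{-1}V)$$
is surjective. This map is $\varepsilon$ on $V$.

(b) Suppose first that $f$ is affine. Locally (1) is then the isomorphism $(C\otimes_RR')\otimes_{R'}K\cong C\otimes_RK$, where $R,R'$ are the rings of $Z,Z'$ and $C,K$ are the modules of $\mathcal A,\mathcal K$.

In general, apply this case to $g$. It gives
$$h'^*\mathcal A\otimes\mathcal N\cong g'_*(\mathcal A_0'\otimes g'^*\mathcal N),\tag{2}$$
where $g'$ and $\mathcal A_0'$ are the base changes of $g$ and $\mathcal A_0$. As $f'g'$ is affine, this proves the first assertion. For $\mathcal N=f'^*\mathcal K$, the isomorphism (2) identifies (1) with the corresponding map for $fg$ and $\mathcal A_0$: both send $a\otimes k$ to the tensor product of the pullbacks of $a$ and $k$. That map is an isomorphism because $fg$ is affine. ∎

For sheaves $\mathcal F_i$ on $X_{i-1}\times X_i$, write
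$$[\mathcal F_1|\cdots|\mathcal F_m]=\mathrm{pr}_{01}^*\mathcal F_1\otimes\cdots\otimes\mathrm{pr}_{m-1,m}^*\mathcal F_m,$$
so that $\mathcal F*\mathcal G=\mathrm{pr}_{02*}[\mathcal F|\mathcal G]$. Call a sheaf on $X_0\times X_1$ *left affine* if it is affine over $X_0$, and *right affine* if it is affine over $X_1$. The sheaves $\langle x,L\rangle$ are left affine. The sheaves $\mathcal E$ and $\mathcal O_\Delta$ are both left and right affine.

We form $\mathcal F*\mathcal G$ only when $\mathcal F$ is left affine or $\mathcal G$ is right affine. By Lemma 1(b), $[\mathcal F|\mathcal G]$ is then affine over $X_0\times X_2$.

If $\mathcal F$ and $\mathcal G$ are both left affine, so is $\mathcal F*\mathcal G$. Indeed, suppose they are direct images from $Y_0$, affine over $X_0$, and from $Y_1$, affine over $X_1$. Two applications of (2) show that $[\mathcal F|\mathcal G]$ is a direct image from $Y_0\times_{X_1}Y_1$. This scheme is affine over $Y_0$, hence over $X_0$. In particular, every $T_d$ is left affine.

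Now let $x,y,z$ be morphisms from a scheme $U$ to $X_0,X_1,X_2$. Write
$$\mathcal F(x,y)=(x,y)^*\mathcal F,$$
and similarly $\alpha(x,y)=(x,y)^*\alpha$ for a map of sheaves $\alpha$. Pulling back the counit $\mathrm{pr}_{02}^*(\mathcal F*\mathcal G)\to[\mathcal F|\mathcal G]$ along $(x,y,z)$ gives the **evaluation map**
$$e_y:(\mathcal F*\mathcal G)(x,z)\longrightarrow\mathcal F(x,y)\otimes\mathcal G(y,z).$$
If one thinks of $*$ as matrix multiplication, $e_y$ extracts the term with middle index $y$.

**Lemma 2.**

*(a) The map $e_y$ is surjective, is natural in $\mathcal F$ and $\mathcal G$, and commutes with pullback along any $V\to U$.*

*(b) Let $\mathcal F_1,\dots,\mathcal F_m$ be left affine. For each bracketing $\mathcal C$ of $\mathcal F_1*\cdots*\mathcal F_m$ and all morphisms $x_i:U\to X_i$, iterated evaluation gives a map*
$$\mathcal C(x_0,x_m)\to\mathcal F_1(x_0,x_1)\otimes\cdots\otimes\mathcal F_m(x_{m-1},x_m).$$
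*Between any two bracketings there is a unique isomorphism commuting with all these maps.*

*(c) If $\mathcal F$ is a direct image from the graph of a morphism $p:X_0\to X_1$, and $y=px$, then $e_y$ is an isomorphism. The same holds if $\mathcal G$ is a direct image from the graph of $q:X_2\to X_1$, and $y=qz$.*

*Proof.* (a) Surjectivity follows from Lemma 1(a). The rest is clear from the definition.

(b) Every tuple $(x_i)$ is pulled back from the universal one, where $U=X_0\times\cdots\times X_m$ and the $x_i$ are the projections. For that tuple, iterated evaluation is adjoint to a map
$$\theta:\mathcal C\to\mathrm{pr}_{0m*}[\mathcal F_1|\cdots|\mathcal F_m].$$
The target does not depend on the bracketing, so it suffices to prove that $\theta$ is an isomorphism.

We use induction on $m$, the case $m=1$ being trivial. Choose an innermost bracket $\mathcal F_i*\mathcal F_{i+1}$ in $\mathcal C$, and let $\pi$ be the projection forgetting $X_i$. Apply (1) to $\mathcal A=[\mathcal F_i|\mathcal F_{i+1}]$, with $\mathcal K$ the tensor product of the remaining factors. It shows that the map
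$$[\mathcal F_1|\cdots|\mathcal F_i*\mathcal F_{i+1}|\cdots|\mathcal F_m]\to\pi_*[\mathcal F_1|\cdots|\mathcal F_m]$$
adjoint to $1\otimes e_{x_i}\otimes1$ is an isomorphism. The map $\theta$ is the corresponding map for the shorter list, followed by the direct image of this isomorphism.

(c) The closed immersion $j:X_0\times X_2\to X_0\times X_1\times X_2$, given by $(a,c)\mapsto(a,pa,c)$, is a section of $\mathrm{pr}_{02}$. Its ideal kills $[\mathcal F|\mathcal G]$, so $[\mathcal F|\mathcal G]=j_*\mathcal D$ with $\mathcal D=j^*[\mathcal F|\mathcal G]$. Thus $\mathcal F*\mathcal G=\mathcal D$, and the pullback of the counit along $j$ is the identity of $\mathcal D$. Since $(x,px,z)$ factors through $j$, the map $e_y$ is an isomorphism. The second case is symmetric. ∎

The isomorphisms in (b) are the *associativity isomorphisms*. By their uniqueness, all ways of rebracketing agree.

Since $\mathcal O_\Delta(x,x)=\mathcal O_U$, part (c) gives isomorphisms
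$$e_x:(\mathcal O_\Delta*\mathcal F)(x,y)\to\mathcal F(x,y),\qquad e_y:(\mathcal F*\mathcal O_\Delta)(x,y)\to\mathcal F(x,y).$$
At the universal pair $(x,y)$, these are the *unit isomorphisms* $\mathcal O_\Delta*\mathcal F\cong\mathcal F\cong\mathcal F*\mathcal O_\Delta$.

We treat both kinds of isomorphism as identifications. The multiplication of $T$ is the resulting identification $T_a*T_b=T_{a+b}$.

## 3. Maps between point sheaves

Let $u=\mathrm{id}_U$. Put $M=\langle x,L\rangle$, $M'=\langle y,L'\rangle$ and $M''=\langle z,L''\rangle$. Since $(u,x)$ is a closed immersion, $M(u,x)=L$, and likewise for $M'$ and $M''$. For any sheaf $\mathcal F$ on $X\times X$, Lemma 2(c) says that
$$e_x:(M*\mathcal F)(u,y)\to L\otimes\mathcal F(x,y)$$
is an isomorphism. So to a map $\alpha:M*\mathcal F\to M'$ we can attach a map
$$\bar\alpha:L\otimes\mathcal F(x,y)\to L',\qquad\text{defined by}\qquad\alpha(u,y)=\bar\alpha\circ e_x.$$
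If $\alpha:M*\mathcal O_\Delta\to M$ is the unit isomorphism, then $\bar\alpha=1_L$ by definition.

**Lemma 3.**

*(a) The assignment $\alpha\mapsto\bar\alpha$ is an isomorphism of groups*
$$\operatorname{Hom}(M*\mathcal F,M')\cong\operatorname{Hom}(L\otimes\mathcal F(x,y),L'),$$
*natural in $L$, $L'$ and $\mathcal F$. The map $\alpha$ is surjective if and only if $\bar\alpha$ is.*

*(b) Let $\mathcal F$ and $\mathcal G$ be left affine, and let $\beta:M'*\mathcal G\to M''$. Then $\gamma=\beta\circ(\alpha*1):M*(\mathcal F*\mathcal G)\to M''$ satisfies*
$$\bar\gamma=\bar\beta\circ(\bar\alpha\otimes1)\circ(1\otimes e_y).$$

*(c) Let $f:V\to U$ and $\tilde f=f\times\mathrm{id}_X$. Using (1), identify $\tilde f^*\langle x,L\rangle=\langle xf,f^*L\rangle$ and $\tilde f^*(M*\mathcal F)=(\tilde f^*M)*\mathcal F$. Then $\overline{\tilde f^*\alpha}=f^*\bar\alpha$.*

*Proof.* (a) Let $\iota=(u,y)$. Since $M'=\iota_*L'$, the assignment $\alpha\mapsto\alpha(u,y)$ is the adjunction bijection for $(\iota^*,\iota_*)$. As $e_x$ is a natural isomorphism, the first assertion follows. Since $\iota$ is a closed immersion, $\alpha$ is the surjection $M*\mathcal F\to\iota_*\iota^*(M*\mathcal F)$ followed by $\iota_*(\alpha(u,y))$. This gives the second assertion.

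(b) We compute:
$$\begin{aligned}
\gamma(u,z)&=\bar\beta\circ e_y\circ(\alpha*1)(u,z)&&\text{by the definition of }\bar\beta\\
&=\bar\beta\circ(\alpha(u,y)\otimes1)\circ e_y&&\text{by Lemma 2(a)}\\
&=\bar\beta\circ(\bar\alpha\otimes1)\circ(e_x\otimes1)\circ e_y&&\text{by the definition of }\bar\alpha\\
&=\bar\beta\circ(\bar\alpha\otimes1)\circ(1\otimes e_y)\circ e_x&&\text{by Lemma 2(b).}
\end{aligned}$$

(c) By definition, (1) is adjoint to the pullback of the counit. So it identifies $f^*e_x$ with $e_{xf}$. Now apply $f^*$ to the equation defining $\bar\alpha$. ∎

## 4. The Segre map

A point $\phi\in P_n(U)$ consists of morphisms $x_0,\dots,x_n:U\to X$ and surjections onto line bundles
$$\phi_i:\mathcal E(x_{i-1},x_i)\to N_i\qquad(1\le i\le n),$$
up to isomorphisms of the $N_i$. For $i<j$, put $N_{ij}=N_{i+1}\otimes\cdots\otimes N_j$, and let
$$\phi_{ij}:T_{j-i}(x_i,x_j)\to N_{ij}$$
be iterated evaluation at $x_{i+1},\dots,x_{j-1}$, followed by $\phi_{i+1}\otimes\cdots\otimes\phi_j$. Let $\phi_{ii}$ be the identity of $N_{ii}=\mathcal O_U$.

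By Lemma 2, each $\phi_{ij}$ is surjective, commutes with pullback, and does not depend on the bracketing of $T_{j-i}$. Bracketing $T_{k-i}$ as $T_{j-i}*T_{k-j}$ gives
$$\phi_{ik}=(\phi_{ij}\otimes\phi_{jk})\circ e_{x_j}\qquad(i\le j\le k).\tag{3}$$
When $i=j$ or $j=k$, this holds by the definition of the unit isomorphisms.

The **bimodule Segre map** is
$$s=s_n:P_n\to\mathbb P(T_n),\qquad\phi\mapsto\big((x_0,x_n),\,\phi_{0n}\big).$$

**Lemma 4.** *The map $s_n$ is a closed immersion.*

*Proof.* The map $s_1$ is the identity. Let $n\ge2$ and put $\mathcal A=[T_{n-1}|\mathcal E]$, a sheaf on $X^3$. By (3), $s_n$ is the composite
$$P_{n-1}\times_X\mathbb P(\mathcal E)\longrightarrow\mathbb P(T_{n-1})\times_X\mathbb P(\mathcal E)\longrightarrow\mathbb P(\mathcal A)\longrightarrow\mathbb P(\mathrm{pr}_{02*}\mathcal A).$$
The first arrow is $s_{n-1}\times1$, a closed immersion by induction. Its target equals $\mathbb P(\mathrm{pr}_{01}^*T_{n-1})\times_{X^3}\mathbb P(\mathrm{pr}_{12}^*\mathcal E)$, and the second arrow is the ordinary Segre embedding.

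The third arrow precomposes a quotient with the counit. By (H), $\mathcal A$ is a module over the closed subscheme $X\times W\subset X^3$, so $\mathbb P(\mathcal A)$ can be formed over $X\times W$. This subscheme is affine over $X\times X$ via $\mathrm{pr}_{02}$. Over an affine open set $\operatorname{Spec}R\subset X\times X$, write it as $\operatorname{Spec}A$, and let $C$ be the $A$-module of $\mathcal A$. The third arrow becomes
$$\operatorname{Proj}\operatorname{Sym}_AC\to\operatorname{Proj}\operatorname{Sym}_RC.$$
This is a closed immersion because $\operatorname{Sym}_RC\to\operatorname{Sym}_AC$ is surjective in positive degrees. ∎

## 5. Proof of the theorem

**Step 1. Isomorphism classes of data satisfying (F1)–(F3) correspond bijectively to points of $P_n(U)$.**

The sheaf $\langle x_i,L_i\rangle$ determines $x_i$, since its annihilator is the ideal of the graph of $x_i$. Isomorphisms $\langle x_i,L_i\rangle\cong\langle x_i,L_i'\rangle$ are the same as isomorphisms $L_i\cong L_i'$. By Lemma 3(a) and (b), giving maps $\mu_{ij}$ satisfying (F2) and (F3) amounts to giving maps
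$$\bar\mu_{ij}:L_i\otimes T_{j-i}(x_i,x_j)\to L_j$$
such that each $\bar\mu_{i-1,i}$ is surjective and
$$\bar\mu_{ii}=1,\qquad\bar\mu_{ik}=\bar\mu_{jk}\circ(\bar\mu_{ij}\otimes1)\circ(1\otimes e_{x_j}).\tag{4}$$

Given $\phi\in P_n(U)$, put
$$L_i=N_{0i},\qquad\bar\mu_{ij}=1_{L_i}\otimes\phi_{ij}.$$
Then (4) is (3) tensored with $L_i$. We obtain data $M(\phi)$ satisfying (F1)–(F3), whose isomorphism class depends only on the point $\phi$.

Conversely, given such data $M$, put $N_i=L_{i-1}^{-1}\otimes L_i$, so that $L_i=L_{i-1}\otimes N_i$. There is a unique surjection $\phi_i:\mathcal E(x_{i-1},x_i)\to N_i$ with $\bar\mu_{i-1,i}=1\otimes\phi_i$. The resulting point $\phi\in P_n(U)$ depends only on the isomorphism class of $M$.

Applied to $M(\phi)$, this construction returns $\phi$. In the other direction, start from $M$ and form $\phi$. A trivialization of $L_0$ identifies each $L_i$ with $N_{0i}$, and each $\bar\mu_{i-1,i}$ with the corresponding map of $M(\phi)$. By (4), these maps determine all the $\bar\mu_{ij}$. Hence $M\cong M(\phi)$.

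**Step 2. $M(\phi)$ satisfies (F4) if and only if $s(\phi)$ lies in $\mathbb P(T_n/\mathcal I_n)$.**

Let $r_{ij}$ be the composite
$$\mathcal I_{j-i}(x_i,x_j)\longrightarrow T_{j-i}(x_i,x_j)\xrightarrow{\ \phi_{ij}\ }N_{ij}.$$
By Lemma 3(a), condition (F4) says that $r_{ij}=0$ for all $i\le j$. The condition on $s(\phi)$ says that $r_{0n}=0$. So we must show that $r_{0n}=0$ forces every $r_{ij}$ to vanish.

Suppose that $i\le j<n$ and $r_{i,j+1}=0$. Since $\mathcal I$ is a right ideal, multiplication induces a map $m:\mathcal I_{j-i}*\mathcal E\to\mathcal I_{j-i+1}$. By (3) and the naturality of evaluation,
$$0=r_{i,j+1}\circ m(x_i,x_{j+1})=(r_{ij}\otimes1_{N_{j+1}})\circ(1\otimes\phi_{j+1})\circ e_{x_j}.$$
Here $1\otimes\phi_{j+1}$ is surjective. So is $e_{x_j}$, by Lemma 2(a), because $\mathcal E$ is right affine. Hence $r_{ij}\otimes1_{N_{j+1}}=0$. As $N_{j+1}$ is invertible, $r_{ij}=0$.

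Symmetrically, for $0<i\le j$, the equation $r_{i-1,j}=0$ implies $r_{ij}=0$. This uses that $\mathcal I$ is a left ideal and $\mathcal E$ is left affine. Every interval $[i,j]$ is obtained from $[0,n]$ by removing endpoints one at a time, so $r_{0n}=0$ implies $r_{ij}=0$ for all $i\le j$.

**Step 3. Naturality.**

By Steps 1 and 2, $\phi\mapsto M(\phi)$ is a bijection
$$\big(P_n\times_{\mathbb P(T_n)}\mathbb P(T_n/\mathcal I_n)\big)(U)\longrightarrow\Gamma_n(U).$$
For $f:V\to U$ we have $(f^*\phi)_{ij}=f^*\phi_{ij}$, so Lemma 3(c) gives $\tilde f^*M(\phi)\cong M(f^*\phi)$. It follows that pullbacks of families are families, that $\Gamma_n$ is a functor, and that the bijection is natural. Together with Lemma 4, this proves the theorem. ∎

## 6. Agreement with Nyman's formulation

This section is not used in the proof. It checks that the theorem contains [N, Theorem 7.1] as stated there.

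**Hypotheses.** A coherent bimodule in [N] is a coherent sheaf $\mathcal E$ on $X\times X$ whose reduced support is affine over both factors. Let $W$ be the closed subscheme defined by the annihilator of $\mathcal E$. A scheme whose reduction is affine is itself affine [St, Tag 06AD]. So both projections $W\to X$ are affine, and (H) holds. Nyman's test schemes are affine, hence separated over $S$.

**Associativity and units.** The associativity isomorphism of [V1] and [N] identifies both bracketings with $\mathrm{pr}_{03*}[\mathcal F|\mathcal G|\mathcal H]$, using base change followed by the projection formula. That composite is (1), so this is the isomorphism of Lemma 2(b). The unit isomorphisms are, there as here, restriction to the diagonal.

**Modules.** Nyman defines a family as a module over the pullback $(T/\mathcal I)^U$ of the algebra to
$$(U\times X)\times_U(U\times X)=U\times X\times X.$$
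Since $\mathcal F^U=\mathrm{pr}_{12}^*\mathcal F$, his product $M\otimes_{\mathcal O_{U\times X}}\mathcal F^U$ is by definition our $M*\mathcal F$. He transports the multiplication to $T^U$ through the base change isomorphisms $(\mathcal F*\mathcal G)^U\cong\mathcal F^U\otimes_{\mathcal O_{U\times X}}\mathcal G^U$. These are instances of (1), so they commute with the counits. By the uniqueness in Lemma 2(b), his axioms for a $T^U$-module are therefore (F2). He pulls back actions by the identification in Lemma 3(c).

The proof of Lemma 2(c) shows that $\langle x,L\rangle*\mathcal F=\mathrm{pr}_U^*L\otimes(x\times\mathrm{id}_X)^*\mathcal F$, which is right exact in $\mathcal F$. So, as for ordinary rings, an action of the quotient algebra is an action of $T$ satisfying (F4). His condition of generation in degree zero is (F3).

**The Segre map.** Nyman characterizes his two-factor map on points [N, §6.1]. It sends quotients $\phi_1:\mathcal F(x,y)\to N_1$ and $\phi_2:\mathcal G(y,z)\to N_2$ to the direct image under $\mathrm{pr}_{02}$ of the map
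$$[\mathcal F|\mathcal G]\to(x,y,z)_*(N_1\otimes N_2)$$
adjoint to $\phi_1\otimes\phi_2$. That direct image is adjoint to $(\phi_1\otimes\phi_2)\circ e_y$. By (3), iterating his map with any bracketing gives our $s$.
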